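\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[sc]{mathpazo}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CSP}{\textsc{CSP}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\zA}{\mathbb A}
\newcommand{\zB}{\mathbb B}
\newcommand{\zF}{\mathbb F}
\newcommand{\zZ}{\mathbb Z}
\let\Gm=\Gamma
\let\vf=\varphi
\let\om=\omega

\title{Global Modular Constraints and Finite Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a Constraint Satisfaction Problem (CSP) with a global modular constraint, values of variables carry weights, and one looks for a solution whose total weight is divisible by a fixed number $M$. Brakensiek, Gopi, and Guruswami [STOC'19] studied this problem on the two-element domain. They found that its complexity depends both on the constraint language and on the prime divisors of $M$.

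We classify the problem on all finite domains. For every $M$ and every finite constraint language containing the constant relations, we either give a deterministic polynomial time algorithm or rule one out under the Exponential Time Hypothesis. The criterion has three cases, according to whether $M$ has one, two, or more prime divisors. In particular, a language is tractable for all moduli exactly when it can simulate neither Horn clauses nor linear equations. The proof builds on the passage to roots of unity by which Bulatov and Rafiey [STACS'22] solved ideal membership over Abelian groups. We extend it to solvable algebras, and show that all other structure in an instance can be removed by a polynomial number of retractions and guesses.
\end{abstract}

\section{Introduction}

\paragraph{Global modular constraints.}
An instance of the Constraint Satisfaction Problem $\CSP(\Gm)$ consists of variables $x_1,\dots,x_n$ over a finite domain $D$ and of constraints taken from a fixed finite set $\Gm$ of relations. The complexity of $\CSP(\Gm)$ is known for every $\Gm$ \cite{Bulatov17,Zhuk20}, but it may change when a single condition on all the variables is added. Bulatov and Marx \cite{BulatovMarx} determined what happens when the number of occurrences of each value is prescribed. We consider the condition
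\[
w_1(x_1)+\dots+w_n(x_n)\equiv0\pmod M,
\]
where $M$ is fixed and the weights $w_i:D\to\zZ_M$ are part of the input. More generally, each summand may depend on up to $d$ variables. We denote the resulting problem by $\CSP_d(\Gm,M)$. Side constraints of this kind also occur in submodular minimization and in integer programming with bounded subdeterminants, see \cite{NSZ}.

\paragraph{The Boolean case.}
Brakensiek, Gopi, and Guruswami showed that the three main tractable Boolean CSPs react to a modular constraint in three different ways. Their lower bounds assume the Exponential Time Hypothesis (ETH) \cite{IPZ}.

\begin{theorem}[\cite{BGG}]\label{the:bgg}
Let $D=\{0,1\}$ and $d=1$.
\begin{itemize}
\item[(1)] For 2-SAT the problem is solvable in polynomial time for every $M$.
\item[(2)] For Horn-SAT it is solvable in polynomial time if $M$ is a prime power, and under ETH for no other $M$.
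\item[(3)] For linear equations modulo 2, under ETH it is not solvable in polynomial time if $M$ has two distinct odd prime divisors.
\end{itemize}
\end{theorem}

For some of the moduli not covered by item (3), the algorithms of \cite{BGG} are randomized or take quasi-polynomial time. That work leaves open the classification on larger domains. There the tractable languages do not form a short list, and one instance may mix the features of all three Boolean problems.

\paragraph{Ideals and roots of unity.}
Bulatov and Rafiey \cite{BulatovRafiey} showed how to decide whether a polynomial of bounded degree vanishes on all solutions of a CSP over an Abelian group. They separate the primes by means of a multi-sorted instance, and then replace residues with roots of unity. Linear forms become characters, and a polynomial of bounded degree becomes a short combination of characters, which is easy to compare with zero. The same idea handles some modular constraints.

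\begin{example}
Does $x_1+x_2+x_3\equiv0\pmod2$ have a 0/1 solution of Hamming weight $1$ modulo $3$? Put $u_i=(-1)^{x_i}\in\zF_3$. The equation becomes $u_3=u_1u_2$, and the weight becomes $W=u_1+u_2+u_1u_2$. The indicator of $W=1$ is $1-(W-1)^2$. Using $u_i^2=1$ it reduces to $0$, so the answer is no.
\end{example}

If $M$ has two prime divisors, there are two such indicators, over fields of different characteristics. We need a solution at which both are nonzero, and testing them one at a time does not decide whether it exists. This is the main difficulty addressed here.

\subsection*{Our contribution}

\paragraph{The classification.}
Let $\zA_\Gm$ be the algebra of idempotent polymorphisms of $\Gm$. A \emph{divisor} of an algebra is a homomorphic image of a subalgebra. A \emph{semilattice divisor} is a divisor on $\{0,1\}$ whose operations preserve the relation $z=x\wedge y$. An algebra is \emph{affine of characteristic $\ell$} if its universe is a nontrivial elementary Abelian $\ell$-group and its operations preserve the relation $u=x-y+z$. Divisors of these two kinds allow $\Gm$ to simulate Horn clauses and linear equations modulo $\ell$, respectively. Weak near-unanimity (WNU) operations are defined in Section~\ref{sec:prelim}.

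\begin{theorem}\label{the:main}
Let $\Gm$ be a finite constraint language on a finite set $D$ that contains the constant relations $\{a\}$, $a\in D$, and let $M\ge2$, $d\ge1$. If $\Gm$ has no WNU polymorphism, then $\CSP_d(\Gm,M)$ is NP-complete. Otherwise it is solvable in deterministic polynomial time in each of the following cases:
\begin{itemize}
\item[(1)] $M$ is a prime power;
\item[(2)] $M$ has exactly two prime divisors, $\zA_\Gm$ has no semilattice divisor, and the characteristic of each affine divisor of $\zA_\Gm$ divides $M$;
\item[(3)] $\zA_\Gm$ has no semilattice divisor and no affine divisor.
\end{itemize}
In all remaining cases, unless ETH fails, instances of size $N$ cannot be solved in time $N^{o(\log N/(\log\log N)^2)}$.
\end{theorem}

On the Boolean domain, case (2) gives a deterministic polynomial time algorithm for linear equations modulo 2 with any modulus $M=2^ap^b$, $p$ an odd prime. Hence the condition in Theorem~\ref{the:bgg}(3) is exact. The exponents of our algorithms depend on $\Gm,M,d$ and are large.

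For a fixed modulus we do not classify languages without the constant relations. This assumption can be dropped when all moduli are considered together.

\begin{corollary}\label{cor:all}
Assume ETH, and let $\Gm$ be any finite constraint language and $d\ge1$. Then $\CSP_d(\Gm,M)$ is solvable in polynomial time for every $M$ if and only if $\zA_\Gm$ has no semilattice divisor and no affine divisor.
\end{corollary}

\paragraph{Folds.}
Our main contribution is the algorithm for cases (2) and (3). It has two stages. The first one uses \emph{folds}. These are retractions of the solution set such that fixing any value moved by the retraction shrinks every domain on which it acts. We prove that, in the absence of semilattice divisors, an instance either has a fold or is a solvable Mal'tsev algebra. We then show that it suffices to apply the fold at all but a bounded number of steps.

Folds are related to the dismantling of structures in \cite{LLT}, and retractions of CSP instances were used by Mar\'oti \cite{Maroti}. Searching among solutions specified by a bounded number of guesses is the strategy of \cite{BGG,NSZ}.

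\paragraph{Roots of unity beyond Abelian groups.}
The second stage deals with solvable instances and a modulus with two prime divisors $p,q$. Near any solution we find a $p$-group that acts coordinatewise. In characteristic $q$ we expand the indicator in the representations of this group, in the way \cite{BulatovRafiey} expands polynomials in characters. This produces a cube of solutions, all of which satisfy the $q$-part of the congruence. In characteristic $p$ the group is unipotent, so the $p$-part cannot hold at just one vertex of the cube. Together these facts move a solution into a list of subinstances of polynomial length.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation and lists the results we use. Sections~\ref{sec:folds} and~\ref{sec:solvable} contain the two stages of the algorithm. Prime powers are treated in Section~\ref{sec:prime}. Section~\ref{sec:hard} proves the lower bound and assembles the classification.

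\section{Preliminaries}\label{sec:prelim}

\subsection{Functions of bounded degree}

A function from $D^n$ to an Abelian group has \emph{degree at most $d$} if it is a sum of functions each depending on at most $d$ coordinates. It is given by the tables of the summands. An instance of $\CSP_d(\Gm,M)$ is an instance of $\CSP(\Gm)$ together with a function $w:D^n\to\zZ_M$ of degree at most $d$. A solution $x$ is \emph{good} if $w(x)=0$, and the question is whether a good solution exists.

The first lemma is a standard use of a formal root of unity, going back to Olson \cite{Olson}.

\begin{lemma}\label{lem:indicator}
Let $Q$ be a power of a prime $p$, and let $w=w_1+\dots+w_m:D^n\to\zZ_Q$, where each $w_j$ depends on at most $d$ coordinates. The indicator of $w(x)=0$, as a function to $\zF_p$, has degree at most $dQ$. It can be computed in time polynomial in $n(m+1)^Q|D|^{dQ}$.
\end{lemma}

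\begin{proof}
In the ring $\zF_p[\om]/(\om^Q-1)$ we have $(\om-1)^Q=0$, and $\om-1$ divides every $\om^a-1$. Therefore
\[
\om^{w(x)}=\prod_{j=1}^m\bigl(1+(\om^{w_j(x)}-1)\bigr)=\sum_{|J|<Q}\ \prod_{j\in J}(\om^{w_j(x)}-1).
\]
Take the coefficient of $1$ in the basis $1,\om,\dots,\om^{Q-1}$.
\end{proof}

The second lemma is a qualitative form of the known lower bounds on the degree of OR modulo $M$, see \cite{TardosBarrington}. We write $[K]=\{1,\dots,K\}$ and identify subsets of $[K]$ with points of $\{0,1\}^K$.

\begin{lemma}\label{lem:ramsey}
For all $M,s$ there is $K=K(M,s)$ such that every $F:\{0,1\}^K\to\zZ_M$ of degree at most $s$ satisfies $F(J)=F(\emptyset)$ for some $J\ne\emptyset$.
\end{lemma}

\begin{proof}
Write $F(J)=\sum_{S\subseteq J,\,|S|\le s}c_S$. If $K$ is large, Ramsey's theorem gives a set $J$ of size $L=M\cdot s!$ on whose subsets $c_S$ depends only on $|S|$. For $1\le j\le s$ the number $\binom Lj=\frac Lj\binom{L-1}{j-1}$ is divisible by $M$. Hence $F(J)=c_\emptyset$.
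\end{proof}

\subsection{Finite algebras}

A \emph{polymorphism} of $\Gm$ is an operation on $D$ that preserves every relation of $\Gm$ when applied coordinatewise. An operation $t$ of arity at least 2 is \emph{idempotent} if $t(x,\dots,x)=x$. It is a \emph{WNU} operation if in addition
\[
t(y,x,\dots,x)=t(x,y,x,\dots,x)=\dots=t(x,\dots,x,y).
\]
A \emph{Mal'tsev} operation satisfies $\mu(x,y,y)=\mu(y,y,x)=x$. On an affine algebra, a Mal'tsev term operation is necessarily $x-y+z$.

A \emph{polynomial} of an algebra is a term operation with constants substituted for some variables. A \emph{retract} is the image of a unary polynomial $e$ with $e\circ e=e$. Polynomials of a subalgebra of a product act coordinatewise.

An identity is \emph{linear} if each side contains at most one operation symbol. If operations $f$ satisfy some linear identities and $e$ is any map with $e\circ e=e$, then the operations $e\circ f$ satisfy the same identities on the image of $e$.

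We call $(x,y)$ a \emph{semilattice pair} of a binary operation $f$ if $x\ne y$, $f(x,x)=x$, and $f(x,y)=f(y,x)=f(y,y)=y$.

Tame congruence theory \cite{HM} assigns to each covering pair $\alpha\prec\beta$ of congruences of a finite algebra a \emph{type} from $\{1,\dots,5\}$ and a family of \emph{minimal sets}. Minimal sets have distinguished subsets, each with at least two elements, called \emph{traces}. We need only the following properties.

\begin{theorem}[\cite{HM}, Chapters 2, 4, 5, 7; \cite{FM}]\label{the:tct}
Let $\zB$ be a finite algebra, and let $\alpha\prec\beta$ be congruences of $\zB$.
\begin{itemize}
\item[(1)] Minimal sets are retracts, and $\beta$ is the transitive closure of the union of $\alpha$ and the sets $T^2$, where $T$ ranges over traces.
\item[(2)] If $\beta\setminus\alpha$ contains a semilattice pair of a polynomial, then the type is $3$, $4$, or $5$.
\item[(3)] Let the type be $3$ or $4$, and let $T$ be a trace in a minimal set $U$. Then $|T|=2$, and for each $x\in T$ some unary polynomial maps $T$ to $x$ and fixes $U\setminus T$ pointwise \cite[Lemma 4.17]{HM}.
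\item[(4)] $\zB$ is solvable if and only if none of its binary polynomials has a semilattice pair. Subalgebras and quotients of a solvable $\zB$ are solvable. If $\zB$ is simple and solvable and has a Mal'tsev term, then it is affine of some prime characteristic.
\end{itemize}
\end{theorem}

\begin{theorem}\label{the:terms}
Let $\zB$ be a finite idempotent algebra with a WNU term.
\begin{itemize}
\item[(1)] \textup{(\cite[Section 4]{Zhuk21})} If $k\ge3$ is not divisible by the characteristic of any affine divisor of $\zB$, then $\zB$ has a WNU term of arity $k$.
\item[(2)] \textup{(\cite{Szendrei,Valeriote} and \cite[Theorem 9.8]{HM})} If $\zB$ has no semilattice divisor, then some terms of $\zB$ satisfy a finite set of linear identities with the following property: types $1$ and $5$ occur in no finite algebra that has terms satisfying these identities.
\item[(3)] \textup{(\cite[Section 5]{BBBKZ})} $\zB$ has a term reduct, namely any minimal Taylor reduct, for which at least one of the following holds:
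\begin{itemize}
\item[(a)] it has a divisor term equivalent to the two-element semilattice;
\item[(b)] it has a divisor term equivalent to the two-element majority algebra, and a term $\varepsilon$ satisfying $\varepsilon(y,y,x,x)=\varepsilon(y,x,y,x)=\varepsilon(x,x,x,y)=x$;
\item[(c)] it has a Mal'tsev term.
\end{itemize}
\end{itemize}
\end{theorem}

\subsection{Multi-sorted instances}\label{sec:instances}

Fix a finite set $\Sigma$ of linear identities satisfied by polymorphisms of $\Gm$. We assume that $\Sigma$ makes all its operation symbols idempotent and one of them, $t$, a WNU operation.

In a \emph{$\Sigma$-instance} each variable $x_i$ has its own domain $A_i\subseteq D$, which is an algebra satisfying $\Sigma$. Each constraint relation is a subalgebra of the product of the relevant domains, and its arity is at most the largest arity in $\Gm$. Instances of $\CSP(\Gm)$ are $\Sigma$-instances. The solution set $R$ is a subalgebra of $A_1\times\dots\times A_n$, and we use the same letter for an instance and its solution set.

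Only finitely many algebras and relations can occur. By the dichotomy theorem \cite{Bulatov17,Zhuk20} and its standard extension to several sorts \cite{BulatovJeavons}, $\Sigma$-instances are solvable in polynomial time. Singletons and congruence classes are subalgebras, so variables may be restricted to such sets. Thus in polynomial time we can find solutions and compute the projection $\pr_IR$ for any set $I$ of bounded size.

Instances without solutions are always discarded. In the others we always replace the domains and the constraint relations with the corresponding projections of $R$.

\section{Folds}\label{sec:folds}

In this section and the next we assume that case (2) or (3) of Theorem~\ref{the:main} holds. Choose $k\ge3$ so that a prime $\ell\le|D|$ divides $k$ if and only if $\ell$ is not the characteristic of an affine divisor of $\zA_\Gm$. Let $\Sigma$ consist of the identities from Theorem~\ref{the:terms}(2), idempotence, and the identities of a $k$-ary WNU operation $t$. Such a polymorphism $t$ exists by Theorem~\ref{the:terms}(1).

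Call a $\Sigma$-instance \emph{solvable} if the algebra $R$ is solvable and has a Mal'tsev term.

\begin{theorem}\label{the:reduction}
Given an instance $(R,w)$ of $\CSP_d(\Gm,M)$, one can compute in polynomial time a list of solvable $\Sigma$-instances contained in $R$ such that, if $R$ has a good solution, then so does a member of the list.
\end{theorem}

An \emph{endomorphism} of an instance $R$ is a family $\vf=(\vf_i)$ of maps $\vf_i:A_i\to A_i$ with $\vf(R)\subseteq R$. It need not respect the operations. The pair $(i,a)$ is \emph{moved} by $\vf$ if $\vf_i(a)\ne a$.

\begin{definition}
A \emph{fold} is an endomorphism $\vf\ne\id$ with $\vf\circ\vf=\vf$ such that, for every moved pair $(i,a)$ and every $j$ with $\vf_j\ne\id$,
\[
\pr_j\{x\in R\mid x_i=a\}\ne A_j.
\]
\end{definition}

\begin{example}
In an instance of 2-SAT with all domains $\{0,1\}$, take a literal that implies only literals equivalent to it. Making these literals true is a fold. On the other hand, the Horn relation $z=x\wedge y$ has no fold. For instance, sending $x$ to $0$ requires sending $z$ to $0$, but $x=1$ does not restrict $z$.
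\end{example}

\subsection{Two-element retracts}

\begin{lemma}\label{lem:retract}
Let $\zB$ be a finite algebra satisfying $\Sigma$, and let $(x,y)$ be a semilattice pair of an idempotent binary polynomial of $\zB$. Then $x$ belongs to a two-element retract of $\zB$.
\end{lemma}

\begin{proof}
Keeping $x$ fixed but allowing $y$ to change, choose a smallest retract $U=e(\zB)$ with the following property: $U$ contains a semilattice pair $(x,y)$ of a polynomial $f$ that preserves $U$ and is idempotent on $U$. Regard $U$ as an algebra whose operations are the polynomials of $\zB$ that preserve $U$. It has terms satisfying $\Sigma$.

A unary operation $g$ of $U$ that fixes $x$ and $y$ is a permutation. Otherwise a power $e'$ of $g\circ e$ with $e'\circ e'=e'$ would define a smaller retract, with $e'\circ f$ in place of $f$.

We now turn $x$ into a unit. Let
\[
f_1(z,z')=f(z,f(z,\dots f(z,z')\dots)),\qquad f_2(z,z')=f_1(\dots f_1(f_1(z,z'),z')\dots,z'),
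\]
with $|U|!$ iterations in both cases. Both operations are idempotent. Since $f(x,\cdot)$ is a permutation, $f_1(x,z)=z$ for all $z\in U$. The map $f_1(\cdot,x)$ fixes $x$ and $y$, so it too is a permutation. It follows that $f_2(z,x)=f_2(x,z)=z$. Thus any $z\ne x$ can play the role of $y$, and we conclude:
\begin{quote}
$(*)$ a unary operation of $U$ that fixes $x$ and one more element is a permutation.
\end{quote}

Choose congruences $\alpha\prec\beta$ of $U$ such that the $\alpha$-class of $x$ is $\{x\}$ and its $\beta$-class is larger. By Theorem~\ref{the:tct}(1), $x$ lies in a trace $T$. The minimal set containing $T$ is a retract, so by $(*)$ it equals $U$. By Theorem~\ref{the:tct}(2) applied to $f_2$, and by the choice of $\Sigma$, the type is $3$ or $4$. So $|T|=2$, and some non-injective unary operation fixes $x$ and every element of $U\setminus T$. By $(*)$ we have $U=T$.
\end{proof}

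\subsection{Finding a fold}

The endomorphisms of $R$ form a subalgebra $E$ of $\prod_iA_i^{A_i}$, with coordinates indexed by the pairs $(i,a)$. It contains $\id$ and, for each $x\in R$, the constant map $\hat x$. Every polynomial of $R$ acts on $E$, with each constant $x$ replaced by $\hat x$, and identities between polynomials are preserved.

Moreover, $E$ is the solution set of a $\Sigma$-instance of polynomial size. Indeed, $\vf\in E$ if and only if $\vf$ maps every tuple of every constraint relation into that relation.

\begin{lemma}\label{lem:pair}
If the instance $R$ is not solvable, then some idempotent binary polynomial of $E$ has a semilattice pair of the form $(\id,\psi)$.
\end{lemma}

\begin{proof}
First we find an idempotent binary polynomial $f$ of $R$ and sets $\emptyset\ne B\subsetneq C\subseteq R$ with
\begin{equation}\label{equ:absorb}
f(C,C)\subseteq C,\qquad f(B,C)\cup f(C,B)\subseteq B.
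\end{equation}
Apply Theorem~\ref{the:terms}(3) to $R$. In cases (a) and (b), let $C$ be the subalgebra of the reduct that maps onto the divisor $\{0,1\}$, and let $B$ be the preimage of $0$. In case (a) take for $f$ a term that acts on the divisor as $\wedge$.

In case (b) pick $c\in B$ and set $f(z,z')=\varepsilon(z,z,z',c)$, which is idempotent. Terms of the majority algebra are monotone, so on the divisor
\[
f(1,0)=\varepsilon(1,1,0,0)=0,\qquad f(0,1)=\varepsilon(0,0,1,0)\le\varepsilon(1,0,1,0)=0.
\]

In case (c) there is a Mal'tsev term $\mu$, so the algebra $R$ is not solvable. By Theorem~\ref{the:tct}(4), some polynomial $g$ has a semilattice pair $(a,b)$. The polynomial $f(z,z')=\mu(z,g(z,z),g(z,z'))$ is idempotent and agrees with $g$ on $\{a,b\}$. Take $B=\{b\}$ and $C=\{a,b\}$.

Next we use an iteration familiar from Bulatov's work \cite{Bulatov04}. For a binary operation $h$ let $h^*(x,y)=h(x,h(x,\dots h(x,y)\dots))$, with $|R|!$ iterations, so that $h^*(x,h^*(x,y))=h^*(x,y)$. Set $u(x,y)=f^*(x,f^*(y,x))$ and $s=u^*$. Then $s$ is idempotent and satisfies \eqref{equ:absorb}.

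Let $z=s(x,y)$. Then $s(x,z)=z$. As $z$ lies in the image of $f^*(x,\cdot)$, also $f^*(x,z)=z$. Hence $u(z,x)=f^*(z,z)=z$, and so $s(z,x)=z$.

Now take $b\in B$ and $\psi=s(\id,\hat b)$. The identities just proved give $s(\id,\psi)=s(\psi,\id)=\psi$. Finally, $\psi\ne\id$ because $\psi(C)\subseteq B$.
\end{proof}

\begin{proposition}\label{pro:fold}
There is a polynomial time algorithm that, given a $\Sigma$-instance $R$, either finds a fold or correctly reports that $R$ is solvable.
\end{proposition}

\begin{proof}
Try every $i$, every set $P\subset A_i$, and all $a\in P$, $b\in A_i\setminus P$. Let $R^+=\{x\in R\mid x_i\in P\}$. From the binary projections of $R$ compute $P_j=\pr_jR^+$ and $P'_j=\pr_j(R\setminus R^+)$ for all $j$. Call $j$ \emph{tied} if these two nonempty sets are disjoint. Search for $\psi\in E$ such that
\begin{equation}\label{equ:search}
\psi_i(a)=b,\qquad\text{and}\qquad\psi_j(c)=c\ \text{ unless $j$ is tied and $c\in P_j$}.
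\end{equation}
This only fixes some variables of the instance $E$, so it takes polynomial time.

Suppose $\psi$ is found, and let $\vf$ be its $|D|!$-th power. Then $\vf\circ\vf=\vf$, and $\vf$ satisfies \eqref{equ:search} because $\psi_i(b)=b$. A solution that contains a moved value belongs to $R^+$, and so it avoids $P'_j$ at every tied $j$. Thus $\vf$ is a fold.

It remains to show that the search succeeds if $R$ is not solvable. By Lemmas~\ref{lem:pair} and~\ref{lem:retract}, some unary polynomial $e$ retracts $E$ onto a two-element set $\{\id,\psi\}$. Let $R^+=\{x\in R\mid e(\hat x)=\id\}$, and let $(j,c)$ be any pair moved by $\psi$. The polynomial $e$ acts on the coordinate $(j,c)$ by a map $e_{j,c}$ that fixes both $c$ and $\psi_j(c)$. Therefore
\[
x\in R^+\iff e_{j,c}(x_j)=c.
\]
So membership in $R^+$ is determined by $x_j$. It holds if $x_j=c$ and fails if $x_j=\psi_j(c)$. Take any moved pair $(i,a)$, and let $P=\pr_iR^+$ and $b=\psi_i(a)$. For this choice $\psi$ satisfies \eqref{equ:search}.
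\end{proof}

\subsection{Reduction to solvable instances}

\begin{proof}[Proof of Theorem~\ref{the:reduction}]
Define a tree of instances with root $R$. At a node $R'$ run the algorithm of Proposition~\ref{pro:fold}. If it reports that $R'$ is solvable, the node is a leaf. If it returns a fold $\vf$, the node has the following children.
\begin{itemize}
\item[--] The first child is $\vf(R')$. It is obtained by restricting each domain to $\vf_i(A_i)$ and replacing each operation $f$ on that domain with $\vf_i\circ f$. Since $\Sigma$ is linear, this is a $\Sigma$-instance.
\item[--] For every moved pair $(i,a)$ there is a further child $\{x\in R'\mid x_i=a\}$. We call the edge leading to it a \emph{deviation}.
\end{itemize}
The children cover $R'$, and the sum of the domain sizes decreases along every edge. Let $K=K(M,d|D|)$ be as in Lemma~\ref{lem:ramsey}. We output the leaves that can be reached with fewer than $K$ deviations. The depth of the tree and the number of deviations leaving a node are both at most $n|D|$, so this takes polynomial time.

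Suppose that good solutions exist. Consider the first leaf, in depth-first order, that contains a good solution $x$. Assume that the path to this leaf has at least $K$ deviations. Let the first $K$ of them leave the nodes $R_1\supseteq\dots\supseteq R_K$, with folds $\vf^1,\dots,\vf^K$. For $J=\{j_1<\dots<j_r\}\subseteq[K]$ set
\[
x^J=\vf^{j_1}\circ\dots\circ\vf^{j_r}(x).
\]
This is well defined because $\vf^j(R_j)\subseteq R_j$.

If $\vf^j_i\ne\id$, then by the definition of a fold the $j$-th deviation shrinks the domain of $x_i$. For a fixed $i$ this happens for fewer than $|D|$ values of $j$. So each coordinate of $x^J$ depends on fewer than $|D|$ bits of $J$, and $J\mapsto w(x^J)$ has degree at most $d|D|$.

By Lemma~\ref{lem:ramsey}, $x^J$ is good for some $J\ne\emptyset$. But $x^J$ belongs to the first child of $R_{j_1}$, and hence to an earlier leaf. This contradiction shows that the leaf containing $x$ is on our list.
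\end{proof}

\section{Solvable instances}\label{sec:solvable}

We keep the assumptions of Section~\ref{sec:folds}.

\begin{theorem}\label{the:solvable}
One can decide in polynomial time whether a solvable $\Sigma$-instance has a good solution.
\end{theorem}

By Theorem~\ref{the:tct}(4), every domain of a solvable instance with more than one element has an affine quotient, of some characteristic $\ell\le|D|$. On this quotient the WNU operation has the form $\gamma x_1+\dots+\gamma x_k$, where $\gamma$ is a group endomorphism with $k\gamma=1$. So $\ell\nmid k$. By the choice of $k$, the prime $\ell$ is the characteristic of an affine divisor of $\zA_\Gm$.

In case (3) of Theorem~\ref{the:main} all domains are therefore singletons, and there is nothing to prove. From now on $M$ has exactly two prime divisors $p,q$, and every such $\ell$ is one of them.

Let $\Delta=dM$. By Lemma~\ref{lem:indicator} there are functions $g_p:D^n\to\zF_p$ and $g_q:D^n\to\zF_q$ of degree at most $\Delta$ such that a solution $x$ is good if and only if $g_p(x)\ne0$ and $g_q(x)\ne0$.

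\subsection{Reduction to roots of unity}

If $G$ is Abelian, the next lemma comes down to the linear independence of characters that underlies \cite{BulatovRafiey}.

\begin{lemma}\label{lem:characters}
Let $G$ be a finite $p$-group with normal subgroups $N,N_1,\dots,N_s$ such that $G/N$ is Abelian and $N(N_i\cap N_j)=G$ for all $i,j$. Let $\Phi:G\to\zF_q$ be a sum of functions each of which is constant on the cosets of some $N_i$. If $\Phi\ne0$, then $\Phi$ takes a nonzero value on every coset of $N$.
\end{lemma}

\begin{proof}
We work over the algebraic closure of $\zF_q$. As $q\nmid|G|$, the space of functions on $G$ is the direct sum of the spaces $C(\rho)$ spanned by the matrix coefficients of the irreducible representations $\rho$. Write $\Phi=\sum_\rho\Phi_\rho$ with $0\ne\Phi_\rho\in C(\rho)$. Every $\rho$ in this sum is trivial on some $N_i$.

The indicator of a coset of $N$ is $\sum_\chi c_\chi\chi$, where $\chi$ ranges over the characters of $G/N$ and all $c_\chi$ are nonzero. Its product with $\Phi$ is the sum of the nonzero functions $c_\chi\chi\Phi_\rho\in C(\chi\otimes\rho)$.

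Suppose that $\chi\otimes\rho\cong\chi'\otimes\rho'$, where $\rho$ is trivial on $N_i$ and $\rho'$ on $N_j$. Then $\chi$ and $\chi'$ agree on $N_i\cap N_j$. They also agree on $N$, so $\chi=\chi'$ and $\rho\cong\rho'$. Thus the terms lie in distinct direct summands, and the product is not zero.
\end{proof}

\subsection{Fixing the affine quotients}

Let $R$ be a solvable instance with Mal'tsev term $\mu$. For every domain that has an affine quotient of characteristic $p$, choose one. Let $\lambda$ be the resulting homomorphism from $R$ to the product of these quotients, which is a vector space over $\zF_p$.

\begin{proposition}\label{pro:fibers}
One can compute in polynomial time a set $Y\subseteq\lambda(R)$ such that, if $R$ has a good solution, then it has a good solution $x$ with $\lambda(x)\in Y$.
\end{proposition}

\begin{proof}
For $I\subseteq[n]$ let $\Lambda_I=\{\lambda(y)-\lambda(z)\mid y,z\in R,\ y_I=z_I\}$, and let $\Lambda=\Lambda_\emptyset$. If $y_I=z_I$ and $x\in R$, then $\mu(y,z,x)$ agrees with $x$ on $I$. Hence for every $x\in R$
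\begin{equation}\label{equ:lambda}
\Lambda_I=\{\lambda(y)-\lambda(x)\mid y\in R,\ y_I=x_I\}.
\end{equation}
The set $\Lambda_I$ contains $0$ and is closed under $a-b+c$, so it is a subspace. Its index in $\Lambda$ is at most $|D|^{|I|}$.

Fix a solution $x^0$. To compute $\Lambda_I$, order the chosen quotients. For each of them and each of its elements, look for a solution that takes this value, agrees with $x^0$ in all earlier quotients, and agrees with $x^0$ on $I$. The differences $\lambda(y)-\lambda(x^0)$ over the solutions $y$ found generate $\Lambda_I$.

Set $L=|D|^\Delta$. List the nonzero linear functionals on $\Lambda$ that vanish on some $\Lambda_I$ with $|I|\le2^{L+1}\Delta$. Their number $s$ is polynomial. By the method of conditional expectations, find a vector on which at most a $1/p$ fraction of them vanish. Repeat with those that do vanish, until none is left. The chosen vectors span a subspace $\Lambda^0$ of size at most $\max(1,ps)$, and
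\begin{equation}\label{equ:supplement}
\Lambda^0+\Lambda_I=\Lambda\qquad\text{whenever }|I|\le2^{L+1}\Delta.
\end{equation}

Fix a basis of $\Lambda/\Lambda^0$. Define the \emph{distance} of $x\in R$ to be the number of nonzero coordinates of $\lambda(x)-\lambda(x^0)+\Lambda^0$ in this basis. Let $Y$ consist of the values $\lambda(x)$ for $x$ of distance less than $L$. Since $\lambda(R)=\lambda(x^0)+\Lambda$, this set can be listed in polynomial time. It remains to prove that a good solution $x$ of least distance has distance less than $L$.

\medskip\noindent
{\sc Claim 1.} There are a set $U$ with $x\in U\subseteq R$, a $p$-group $H$ of permutations of $U$ that act coordinatewise, and a homomorphism $\tau:H\to\Lambda$ such that
\begin{itemize}
\item[(a)] $\lambda(hz)=\lambda(z)+\tau(h)$ for all $h\in H$ and $z\in U$;
\item[(b)] $\tau(H_I)\supseteq\Lambda_I$ for every $I$, where $H_I$ is the normal subgroup of elements that act trivially on the coordinates in $I$.
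\end{itemize}

\begin{proof}[Proof of Claim 1]
Choose a unary polynomial $e$ of $R$ with $e\circ e=e$, $e(x)=x$, and $\lambda\circ e=\lambda$, whose image $U$ is as small as possible. For $y\in U$ let
\[
\sigma_y(z)=e(\mu(z,x,y)),\qquad\sigma'_y(z)=e(\mu(z,y,x)).
\]
The polynomial $\sigma'_y\circ\sigma_y\circ e$ fixes $x$, preserves $\lambda$, and has image inside $U$. One of its powers is a retraction with the same properties, so by minimality its image is all of $U$. Hence $\sigma_y$ permutes $U$.

Let $P$ be the group generated by these permutations. As $\sigma_y$ shifts $\lambda$ by $\lambda(y)-\lambda(x)$, there is a homomorphism $\tau$ on $P$ satisfying (a).

Let $y\in R$ with $y_I=x_I$. Then $e(y)_I=x_I$, so $\sigma_{e(y)}$ acts trivially on the coordinates in $I$. Its image under $\tau$ is $\lambda(y)-\lambda(x)$. By \eqref{equ:lambda}, property (b) holds for $P$ and its normal subgroups $P_I$.

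Take for $H$ a Sylow $p$-subgroup of $P$. Then $H_I=H\cap P_I$ is a Sylow $p$-subgroup of $P_I$, and so it has the same image as $P_I$ in the $p$-group $\Lambda$.
\end{proof}

For $\mathbf h=(h_1,\dots,h_L)\in H^L$ and $S\subseteq[L]$, let $h_S$ be the product of the $h_j$, $j\in S$, in increasing order of $j$.

\medskip\noindent
{\sc Claim 2.} $\sum_{S\subseteq[L]}(-1)^{|S|}g_p(h_Sx)=0$ for every $\mathbf h\in H^L$.

\begin{proof}[Proof of Claim 2]
It suffices to consider a summand of $g_p$ that depends on a set $I$ of at most $\Delta$ coordinates. The group $H$ permutes $\pr_IU$, and the corresponding permutation representation over $\zF_p$ has dimension at most $L$. A representation of a $p$-group in characteristic $p$ is unitriangular in a suitable basis. Therefore $(1-h_1)\cdots(1-h_L)$ acts as zero. Apply this operator to the basis vector $x_I$ and expand.
\end{proof}

Now consider the function
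\[
\Phi(\mathbf h)=\prod_{S\subseteq[L]}g_q(h_Sx)
\]
on $G=H^L$. It is nonzero at the identity. Expanding the product writes it as a sum of functions each constant on the cosets of some $H_I^L$ with $|I|\le2^L\Delta$. Let $N=(\tau^{-1}(\Lambda^0))^L$. Since $H_I\cap H_{I'}=H_{I\cup I'}$, Claim 1(b) and \eqref{equ:supplement} show that Lemma~\ref{lem:characters} applies.

Suppose that the distance of $x$ is at least $L$. Let $a_1,\dots,a_L\in\Lambda/\Lambda^0$ be $L$ of the nonzero terms in the basis expansion of $\lambda(x)-\lambda(x^0)+\Lambda^0$. As $\tau$ is onto, the conditions $\tau(h_j)+\Lambda^0=-a_j$, $j\in[L]$, define a coset of $N$. By Lemma~\ref{lem:characters} this coset contains $\mathbf h$ such that $g_q(h_Sx)\ne0$ for all $S$.

Since $g_p(x)\ne0$, Claim 2 gives $S\ne\emptyset$ with $g_p(h_Sx)\ne0$. The solution $h_Sx$ is good, and its distance is smaller than that of $x$ by $|S|$. This is a contradiction.
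\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:solvable}]
Replace $R$ with the instances $\lambda^{-1}(y)$, $y\in Y$, from Proposition~\ref{pro:fibers}. They are obtained by restricting variables to congruence classes, so they are solvable $\Sigma$-instances. Then treat each of them in the same way with $p$ and $q$ interchanged.

Consider a domain with more than one element. If the first step does not shrink it, then it has no affine quotient of characteristic $p$. So it has one of characteristic $q$, and the second step shrinks it. Hence after $|D|$ such rounds all domains are singletons. Each round multiplies the number of instances by a polynomial and preserves the existence of a good solution. We finish by evaluating $w$ on the remaining solutions.
\end{proof}

\section{Prime power moduli}\label{sec:prime}

If $M$ is a power of $p$, Lemma~\ref{lem:indicator} turns our problem into the question whether a function of bounded degree over $\zF_p$ vanishes on all solutions. Over the rationals this is the ideal membership problem studied in \cite{BulatovRafiey} and recently classified in \cite{IMP}. We need characteristic $p$, and we include a direct argument. It imitates the classical analysis of minimal normal subgroups of a primitive permutation group.

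\begin{theorem}\label{the:prime}
If $\Gm$ has a WNU polymorphism $t$ and $M$ is a prime power, then $\CSP_d(\Gm,M)$ is solvable in polynomial time.
\end{theorem}

In this section $\Sigma$ consists only of the identities of $t$, and $k$ is the arity of $t$. Let $R$ be the solution set and $\Delta=dM$.

For $x\in D^n$ let $v(x)\in\bigoplus_{|I|\le\Delta}\zF_p^{D^I}$ be the vector whose $I$-th component is the unit vector at $x_I$. Functions of degree at most $\Delta$ are linear in $v(x)$. So it suffices to find solutions whose vectors span the space $V$ spanned by $v(R)$.

Extend $t$ multilinearly to each component. Then $t(v(x^1),\dots,v(x^k))=v(t(x^1,\dots,x^k))$, and so $V$ is closed under $t$.

\subsection{Test sets}

Call a map $h$ from an instance $R'$ to a vector space \emph{linear} if there are linear operators $T_1,\dots,T_k$ such that $h(t(x^1,\dots,x^k))=\sum_jT_jh(x^j)$ for all $x^1,\dots,x^k\in R'$.

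\begin{lemma}\label{lem:test}
Given $R'$, one can compute in polynomial time a nonempty set $S(R')\subseteq R'$ such that every linear map vanishing on $S(R')$ vanishes on $R'$.
\end{lemma}

\begin{proof}
Let $R_0=R'$. For $i=1,\dots,n$ do the following. Compute $B=\pr_iR_{i-1}$, and for each value in $B$ put into $S(R')$ a solution from $R_{i-1}$ with that value of $x_i$. Let $b\in B$ be the value of a term in $t$ whose arguments lie in $B$ and include every element of $B$. Set $R_i=\{x\in R_{i-1}\mid x_i=b\}$.

Let $h$ be linear, and let $\delta=h(y)-h(x)$ for some $x,y\in R'$. The WNU identities give $T_1\delta=\dots=T_k\delta$, and idempotence gives $\sum_jT_j\delta=\delta$. So $\delta\ne0$ implies $T_j\delta\ne0$ for all $j$.

Suppose that $h$ vanishes on $S(R')$ and is not constant on $R_{i-1}$. Let $X\subseteq B$ be the set of values $a$ such that $h$ is not constant on $\{x\in R_{i-1}\mid x_i=a\}$. Each of these sets meets $S(R')$, so $X\ne\emptyset$. By the previous paragraph, $t$ takes a value in $X$ whenever its arguments lie in $B$ and one of them lies in $X$. Hence $b\in X$, and $h$ is not constant on $R_i$.

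As $R_n$ is a singleton, $h$ must be constant on $R_0$, and so it is zero.
\end{proof}

\subsection{Computing the span}

\begin{proof}[Proof of Theorem~\ref{the:prime}]
Let $S$ be the union of the sets $S(R')$ over all instances $R'=\{x\in R\mid x_I=c\}$ with $|I|\le2\Delta$ and $c\in\pr_IR$. While some $k$ members of $S$ are mapped by $t$ to a solution whose vector lies outside the span of $v(S)$, add this solution to $S$. The dimension of $V$ is polynomial, so the process ends in polynomial time. At the end the span of $v(S)$ is closed under $t$. We show that it equals $V$.

Suppose not, and extend it to a maximal proper subspace $W$ of $V$ closed under $t$. An \emph{ideal} is a subspace $J\subseteq V$ that contains every value of $t$ on $V$ with at least one argument in $J$. The kernels $K_I$ of the projections of $V$ onto its components are ideals with zero intersection. Every solution agrees on $I\cup I'$ with a member of $S$, so
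\begin{equation}\label{equ:pairs}
V=W+(K_I\cap K_{I'})\qquad\text{for all components }I,I'.
\end{equation}

Factor out the largest ideal contained in $W$, and denote images by bars. Then $\overline W$ contains no nonzero ideal. By maximality, $\overline W+J=\overline V$ for every nonzero ideal $J$ of $\overline V$. By \eqref{equ:pairs}, all the intersections $\overline K_I\cap\overline K_{I'}$ are nonzero.

Say that ideals $J,J'$ \emph{annihilate} each other if $t$ is zero whenever one argument is in $J$ and another is in $J'$. We make two observations.
\begin{itemize}
\item[(i)] If nonzero ideals $J,J'$ of $\overline V$ annihilate each other, then $J$ is a minimal ideal and $\overline V=\overline W\oplus J$. Indeed, $\overline V=\overline W+J'$ shows that $J\cap\overline W$ is an ideal, so it is zero. Any nonzero ideal inside $J$ also complements $\overline W$, and hence equals $J$.
\item[(ii)] If $J$ is an ideal of $V$ with $\overline J\ne0$, then some $\overline K_I$ annihilates a nonzero ideal contained in $\overline J$. To see this, intersect $J$ with the ideals $K_I$ one at a time. Take the last intersection with nonzero image, and the next $K_I$.
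\end{itemize}
By (ii) for $J=V$ and by (i), some $\overline K_I$ is minimal and $\overline V=\overline W\oplus\overline K_I$. By (ii) for $J=K_I$, it is annihilated by some $\overline K_{I'}$, which is then minimal too. These two minimal ideals intersect nontrivially, so they are equal. Thus $\overline K_I$ annihilates itself.

Write $\overline{v(x)}=u(x)+h(x)$ with $u(x)\in\overline W$ and $h(x)\in\overline K_I$. As $W\ne V$, there is $y\in R$ with $h(y)\ne0$. On $R'=\{x\in R\mid x_I=y_I\}$ the function $u$ is constant. Expanding $t$ multilinearly shows that $h$ is linear on $R'$, with $T_j(z)=t(u,\dots,z,\dots,u)$, where $z$ is in position $j$. But $h$ vanishes on $S\supseteq S(R')$, contrary to Lemma~\ref{lem:test}.
\end{proof}

\section{Hardness and the classification}\label{sec:hard}

The lower bound follows the Boolean reductions of \cite{BGG}, which rely on the polynomials of Barrington, Beigel, and Rudich \cite{BBR}.

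\begin{theorem}\label{the:hard}
Let $\Gm$ contain the constant relations, and let $p_1,p_2$ be distinct prime divisors of $M$. Suppose that $\zA_\Gm$ has a semilattice divisor, or an affine divisor of characteristic $\ell\notin\{p_1,p_2\}$. Then under ETH the problem $\CSP_1(\Gm,M)$ cannot be solved in time $N^{o(\log N/(\log\log N)^2)}$.
\end{theorem}

\begin{proof}
Let $\zB$ be the divisor. The preimage of any relation preserved by $\zB$ is preserved by all polymorphisms of $\Gm$, so it has a primitive positive definition in $\Gm$ \cite{BJK}. Weights on $\zB$ pull back to weights on $D$. We may therefore construct an instance over $\zB$, using constants and the relation $z=x\wedge y$ or $u=x-y+z$, respectively.

By ETH and the Sparsification Lemma \cite{IPZ}, 3-SAT with $n$ variables and $m=O(n)$ clauses cannot be solved in time $2^{o(n)}$. For $j=1,2$ choose a power $Q_j$ of $p_j$ with $\sqrt m<Q_j\le p_j\sqrt m$. The number of violated clauses is zero if and only if it is divisible by both $Q_1$ and $Q_2$. By Lemma~\ref{lem:indicator}, the indicators $g_j:\{0,1\}^n\to\zF_{p_j}$ of these two conditions have degree at most $s$, where $s=O(\sqrt n)$. An assignment satisfies the formula if and only if
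\begin{equation}\label{equ:weight}
\frac M{p_1}(g_1-1)+\frac M{p_2}(g_2-1)\equiv0\pmod M.
\end{equation}
It remains to write each $g_j$ as a sum of functions of single variables, by adding variables whose values are determined by $x_1,\dots,x_n$.

In the semilattice case, add a variable for every conjunction of at most $s$ of the $x_i$, each defined from a shorter one. Expand $g_j$ in monomials.

In the affine case, fix a nonzero linear functional $\lambda:\zB\to\zF_\ell$, and let $x_i\in\zB$ encode \emph{true} if $\lambda(x_i)\ne0$. For each $c\in\zF_\ell^n$ with at most $s$ nonzero entries add a variable $y_c=\sum_ic_ix_i$. These variables are defined by $y_0=0$ and $y_{c+e_i}=y_c-y_0+x_i$, where $e_i$ is the $i$-th unit vector.

As $\ell\ne p_j$, there is a primitive $\ell$-th root of unity $\om$ in an extension of $\zF_{p_j}$. Fourier expansion of the summands of $g_j$ gives
\[
g_j=\sum_ca_c\,\om^{\lambda(y_c)},\qquad a_c\in\zF_{p_j}(\om).
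\]
Apply to both sides an $\zF_{p_j}$-linear map $\zF_{p_j}(\om)\to\zF_{p_j}$ that fixes $1$. Each term becomes an $\zF_{p_j}$-valued function of one variable $y_c$.

In both cases \eqref{equ:weight} becomes a modular constraint of degree 1. The instance has size $N=2^{O(\sqrt n\log n)}$ and is constructed within a time bound of the same form. An algorithm with the stated running time would then decide 3-SAT in time $2^{o(n)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
The problem belongs to NP. If $\Gm$ has no WNU polymorphism, then $\CSP(\Gm)$ is already NP-complete \cite{BJK,MM}. Case (1) is Theorem~\ref{the:prime}, and cases (2) and (3) follow from Theorems~\ref{the:reduction} and~\ref{the:solvable}.

Suppose that none of the three cases holds, so that $M$ has at least two prime divisors. If there is a semilattice divisor, Theorem~\ref{the:hard} applies. Otherwise there is an affine divisor, of some characteristic $\ell$. If $M$ has exactly two prime divisors, this divisor can be chosen with $\ell\nmid M$. So $M$ always has two prime divisors other than $\ell$, and Theorem~\ref{the:hard} applies again.
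\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Let $\Gm^c$ be $\Gm$ together with the constant relations. Then $\zA_{\Gm^c}=\zA_\Gm$.

Let $\ell>|D|$ be a prime that does not divide $M$. We reduce $\CSP_d(\Gm^c,M)$ to $\CSP_d(\Gm,M\ell)$. If some variable is required to equal two different constants, reject. Otherwise merge all variables required to equal $a$ into a single variable $y_a$, and delete the constant constraints. Require instead that the number of $a$ with $y_a\ne a$ be divisible by $\ell$, and combine the two congruences by the Chinese Remainder Theorem. Thus $\Gm$ is tractable for all moduli if and only if $\Gm^c$ is.

If there is no WNU polymorphism, then $\zA_\Gm$ has a two-element divisor whose operations are projections \cite{BJK,MM,Zhuk21}, and this is a semilattice divisor. The claim now follows from Theorem~\ref{the:main}, with $M=30$ for the lower bound.
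\end{proof}

\begin{thebibliography}{99}

\bibitem{BBR} D.~A.~M. Barrington, R.~Beigel, and S.~Rudich. Representing Boolean functions as polynomials modulo composite numbers. \emph{Computational Complexity}, 4, 1994.

\bibitem{BBBKZ} L.~Barto, Z.~Brady, A.~Bulatov, M.~Kozik, and D.~Zhuk. Unifying the three algebraic approaches to the CSP via minimal Taylor algebras. \emph{TheoretiCS}, 3, 2024.

\bibitem{BGG} J.~Brakensiek, S.~Gopi, and V.~Guruswami. CSPs with global modular constraints: algorithms and hardness via polynomial representations. In \emph{STOC}, 2019.

\bibitem{Bulatov04} A.~A. Bulatov. A graph of a relational structure and constraint satisfaction problems. In \emph{LICS}, 2004.

\bibitem{Bulatov17} A.~A. Bulatov. A dichotomy theorem for nonuniform CSPs. In \emph{FOCS}, 2017.

\bibitem{BulatovJeavons} A.~A. Bulatov and P.~Jeavons. An algebraic approach to multi-sorted constraints. In \emph{CP}, 2003.

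\bibitem{BJK} A.~A. Bulatov, P.~Jeavons, and A.~Krokhin. Classifying the complexity of constraints using finite algebras. \emph{SIAM Journal on Computing}, 34(3), 2005.

\bibitem{BulatovMarx} A.~A. Bulatov and D.~Marx. The complexity of global cardinality constraints. \emph{Logical Methods in Computer Science}, 6(4), 2010.

\bibitem{BulatovRafiey} A.~A. Bulatov and A.~Rafiey. The Ideal Membership Problem and Abelian groups. In \emph{STACS}, 2022. arXiv:2201.05218.

\bibitem{IMP} A dichotomy theorem for CSP-based ideal membership. Preprint, arXiv:2612.40016.

\bibitem{FM} R.~Freese and R.~McKenzie. \emph{Commutator Theory for Congruence Modular Varieties}. Cambridge University Press, 1987.

\bibitem{HM} D.~Hobby and R.~McKenzie. \emph{The Structure of Finite Algebras}. Contemporary Mathematics 76, AMS, 1988.

\bibitem{IPZ} R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have strongly exponential complexity? \emph{Journal of Computer and System Sciences}, 63(4), 2001.

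\bibitem{LLT} B.~Larose, C.~Loten, and C.~Tardif. A characterisation of first-order constraint satisfaction problems. \emph{Logical Methods in Computer Science}, 3(4), 2007.

\bibitem{Maroti} M.~Mar\'oti. Tree on top of Maltsev. Manuscript, 2010.

\bibitem{MM} M.~Mar\'oti and R.~McKenzie. Existence theorems for weakly symmetric operations. \emph{Algebra Universalis}, 59, 2008.

\bibitem{NSZ} M.~N\"agele, B.~Sudakov, and R.~Zenklusen. Submodular minimization under congruency constraints. \emph{Combinatorica}, 39, 2019.

\bibitem{Olson} J.~E. Olson. A combinatorial problem on finite Abelian groups, I. \emph{Journal of Number Theory}, 1, 1969.

\bibitem{Szendrei} \'A.~Szendrei. A survey on strictly simple algebras and minimal varieties. In \emph{Universal Algebra and Quasigroup Theory}, Heldermann, 1992.

\bibitem{TardosBarrington} G.~Tardos and D.~A.~M. Barrington. A lower bound on the MOD 6 degree of the OR function. \emph{Computational Complexity}, 7, 1998.

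\bibitem{Valeriote} M.~Valeriote. A subalgebra intersection property for congruence distributive varieties. \emph{Canadian Journal of Mathematics}, 61(2), 2009.

\bibitem{Zhuk20} D.~Zhuk. A proof of the CSP dichotomy conjecture. \emph{Journal of the ACM}, 67(5), 2020.

\bibitem{Zhuk21} D.~Zhuk. Strong subalgebras and the Constraint Satisfaction Problem. \emph{Journal of Multiple-Valued Logic and Soft Computing}, 36, 2021.

\end{thebibliography}

\end{document}
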